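\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Counting intersections with the Lie bracket]{The Lie bracket of undirected curves counts intersections up to a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thurston--Wolpert--Goldman (TWG) bracket of two undirected closed curves on a hyperbolic surface has two terms for each intersection point. When neither curve is simple, terms may cancel. Chas and Kabiraj conjectured that for distinct curves they cannot all cancel.

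We prove that at least half of them survive. For any two distinct curves with intersection number $i$, the number of terms of the bracket lies between $i$ and $2i$, and both bounds are sharp. We also describe the cancellations in the Goldman bracket of directed curves. Apart from the cases where two of the three curves involved coincide, a term arises from at most two intersection points, and it cancels exactly when it comes from the reflection of an immersed pair of pants.

The main tools are handlebodies of genus two, Thurston's hyperbolization theorem, and a new result on subgroups of rank two in a free group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The TWG bracket and the problem of cancellation}

Let $\Sigma=\Hyp^2/\pi$ be an oriented complete hyperbolic surface, of finite or infinite type. Write $\wt x$ for the free homotopy class of an undirected closed curve $x$. At a transverse intersection point $P$ of two curves $x$ and $y$ there are two ways of reconnecting them into a single closed curve, and the orientation of $\Sigma$ tells these apart. Following Chas and Kabiraj \cite{CK}, we call them $(x*_Py)_0$ and $(x*_Py)_\infty$. The \emph{TWG bracket} is
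\[
[\wt x,\wt y]=\sum_{P\in x\cap y}\wt{(x*_Py)}_0-\wt{(x*_Py)}_\infty .
\]
The \emph{Goldman bracket} $[x,y]$ of directed curves is the sum of the loop products $x*_Py$, each with the sign of the intersection at $P$. Both are Lie brackets \cite{Go}, and $[\wt x,\wt y]$ is obtained from $[x,y]+[x,y^{-1}]$ by forgetting directions.

Denote by $\|\cdot\|$ the number of terms counted with multiplicity, that is, the sum of the absolute values of the coefficients. Denote by $i(\wt x,\wt y)$ the geometric intersection number. The definition gives $\|[\wt x,\wt y]\|\le 2i(\wt x,\wt y)$, and Chas \cite{Ch10} proved that equality holds if one of the curves is simple. For non-simple curves equality can fail. The Goldman bracket of two distinct curves can even vanish although they intersect \cite{Ch04}. Computer experiments led Chas and Kabiraj \cite{CK} to conjecture that the TWG bracket never does. In this paper we determine how much of the intersection number can be lost, and where cancellations come from.

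\subsection{Main results and road maps for the proofs}

\subsubsection{Counting the intersections of arbitrary curves}

\begin{namedtheorem}[Counting]
For any two distinct classes $\wt x$ and $\wt y$ of undirected closed curves,
\[
i(\wt x,\wt y)\ \le\ \big\|[\wt x,\wt y]\big\|\ \le\ 2\,i(\wt x,\wt y).
\]
If neither curve is a proper power, at least $i(\wt x,\wt y)$ coefficients of $[\wt x,\wt y]$ equal $\pm1$.
\end{namedtheorem}

Each bound is attained with arbitrarily large intersection number (Section~\ref{sec:ex}). The conjecture of Chas and Kabiraj is the special case in which the bracket is zero. The reason for the theorem is local: \emph{at every crossing of the two geodesics, one of the two terms differs from all the other terms}.

The proof goes as follows. A term of the bracket, together with $x$ and $y$, bounds a pair of pants mapped into $\Sigma$. If the term occurs twice, two such pairs of pants can be glued into a closed surface, and this surface bounds a handlebody of genus two. Pinch the three curves to cusps. By Thurston's theorem the handlebody becomes the convex core of a hyperbolic $3$-manifold, with the two pairs of pants as totally geodesic boundary. The \emph{other} term at the first crossing is a figure eight geodesic in this boundary. If that term also occurred twice, we would get a second handlebody. The Nesting Theorem below shows that one of the two handlebody groups contains the other. Then some totally geodesic pair of pants passes through a boundary geodesic of a convex core without lying in the boundary, which is impossible. Curves that are squares need an additional argument.

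\subsubsection{Which terms of the Goldman bracket cancel}

Every complete hyperbolic pair of pants has a \emph{reflection}, the orientation reversing isometry that fixes the three seams.

\begin{namedtheorem}[Cancellation]
Let $x$ and $y$ be directed closed geodesics which are not proper powers, and let $z$ be the class of $x*_Py$ for an intersection point $P$. Assume that $\wt x$, $\wt y$, $\wt z$ are distinct.
\begin{enumerate}
\item The term $z$ arises from at most two intersection points. Hence its coefficient in $[x,y]$ is $0$, $\pm1$ or $\pm2$.
\item The coefficient is $0$ if and only if there is a covering of $\Sigma$ by a pair of pants with the following property. The curves $x$ and $y$ have closed lifts that cross at a point over $P$, and the reflection sends the classes of these two lifts, and of their loop product at that point, to their inverses.
\end{enumerate}
\end{namedtheorem}

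We do not describe the coefficient when two of $\wt x,\wt y,\wt z$ coincide. The table summarizes the situation for distinct curves with intersection number $i$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Bracket & One curve simple \cite{Ch10} & Arbitrary curves\\
\hline
TWG & $2i$ terms & between $i$ and $2i$ terms\\
Goldman & $i$ terms & may vanish; see the Cancellation Theorem\\
\hline
\end{tabular}
\end{center}

\subsubsection{Factorizations in free groups and surface groups}

For elements of a group, write $u\approx v$ if $u$ is conjugate to $v$ or to $v^{-1}$. Write $u\approx_K v$ if this happens inside a subgroup $K$. A \emph{partner} of a non-commuting pair $(x,y)$ is a non-commuting pair $(x',y')$ such that
\[
x'\approx x,\qquad y'\approx y,\qquad x'y'\approx xy,
\]
and which is not simultaneously conjugate to $(x,y)$ or to $(x^{-1},y^{-1})$. The two theorems above rest on the following one.

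\begin{namedtheorem}[Factorization]
Let $x,y$ be non-commuting elements of a free group, or hyperbolic elements of $\pi$ whose axes cross.
\begin{enumerate}
\item If $x\not\approx y$, then at least one of $(x,y)$ and $(x,y^{-1})$ has no partner.
\item Suppose that no two of $x,y,xy$ are related by $\approx$. Up to simultaneous conjugation there are at most two non-commuting pairs $(x',y')$ with $x'$, $y'$, $x'y'$ conjugate to $x$, $y$, $xy$ respectively.
\end{enumerate}
\end{namedtheorem}

\subsubsection{Subgroups of rank two}

Let $H\le F$ be non-cyclic free groups. Call $F$ \emph{rigid over} $H$ if, in every action of $F$ on a tree with cyclic (possibly trivial) edge stabilizers, a vertex fixed by $H$ is fixed by $F$. Actions on trees are always without inversions. Note that $H$ fixes at most one vertex of such a tree.

\begin{namedtheorem}[Nesting]
Let $F_1$ and $F_2$ be subgroups of rank two of a free group. If both are rigid over a common non-cyclic subgroup $H$, then one of them contains the other.
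\end{namedtheorem}

\subsection{Earlier work on brackets and intersections}

Goldman \cite{Go} showed that the bracket with a simple curve detects disjointness, and Chas \cite{Ch10} showed that it counts intersections. A geometric proof for the TWG bracket is given in \cite{CK}.

The known results for non-simple curves bracket special pairs, or first pass to powers. Chas and Krongold \cite{CKr} count self-intersections with $[x,x^m]$, $m\ge3$, on surfaces with boundary. Chas and Gadgil \cite{CG} count intersections with $[x^p,y^q]$ for large exponents. Chas and Kabiraj \cite{CK2} characterize simple curves by the vanishing of $[x,x^m]$ or of $[x,x^{-1}]$. Wakuda \cite{Wa} proves that for $m\ge2$ the bracket $[x^m,y]$ vanishes only if $i(x,y)=0$ or $y=x^m$. Kabiraj \cite{Ka} showed that equal terms force equal angles in every hyperbolic metric. Our method uses no angles or earthquakes on $\Sigma$, and does not pass to powers.

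The handlebody in Section~\ref{sec:cusp} is built by the classical method of Zieschang \cite{Zi} and Jaco \cite{Ja}. Kleinian groups of the kind that appear there were studied by Keen, Maskit and Series \cite{KMS}. The proof of the Nesting Theorem starts from the pushout of Stallings graphs, as used by Dicks \cite{Di}, Kent \cite{Ke} and Louder and McReynolds \cite{LM}. The last two papers prove that two subgroups of rank two with non-cyclic intersection generate a subgroup of rank two. We analyze the case of equality in that count.

\subsection{Organization of the paper}

Section~\ref{sec:cross} translates intersection points into pairs of group elements. Section~\ref{sec:nest} proves the Nesting Theorem. Section~\ref{sec:cusp} associates a Kleinian group to a partner. Sections~\ref{sec:count} and~\ref{sec:cancel} prove the two parts of the Factorization Theorem and deduce the Counting and Cancellation Theorems. Section~\ref{sec:ex} shows that the bounds are sharp.

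\section{Crossings, pairs and partners}\label{sec:cross}

\subsection{Crossings}\label{sub:cross}

A curve that is null-homotopic or winds around a cusp can be made disjoint from any other curve, so we disregard such curves. Let $x$ and $y$ go $m$ and $n$ times around closed geodesics $\alpha$ and $\beta$ which are not proper powers. A \emph{crossing} is a $\pi$-orbit of ordered pairs consisting of a lift of $\alpha$ and a lift of $\beta$ that meet transversely in $\Hyp^2$. If there are $N$ crossings, then
\begin{equation}\label{eq:cross}
i(\wt x,\wt y)=mnN,\qquad
[\wt x,\wt y]=mn\sum_{\text{crossings }P}\Big(\wt{(x*_Py)}_0-\wt{(x*_Py)}_\infty\Big);
\end{equation}
see \cite{FHS,CK}. This includes the case $\alpha=\beta$, where each self-intersection gives two crossings.

Equivalently, a crossing is a pair $(x,y)$ of elements of $\pi$ that represent the two curves and have crossing axes. The pair is defined up to simultaneous conjugation and inversion of either element. The two terms at the crossing are the classes of $xy$ and $xy^{-1}$. For directed curves no inversion is allowed, and the term is $xy$.

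\subsection{Passing to free groups}

Lift $\pi$ to $SL_2(\mathbb R)$. A non-commuting pair is determined up to conjugation in $GL_2(\mathbb R)$ by the traces of $x$, $y$ and $xy$. So if the axes of $x$ and $y$ cross, the same holds for every partner.

\begin{lemma}\label{lem:free}
Let $x,y\in\pi$ have crossing axes. Every partner of $(x,y)$ has a conjugate which is a partner of $(x,y)$ inside a finitely generated free subgroup of $\pi$.
\end{lemma}

\begin{proof}
Map two pairs of pants to $\Sigma$, with boundaries $x,y,(xy)^{-1}$ and $x',y',(x'y')^{-1}$. Glue them along free homotopies between corresponding boundary curves. This gives a map to $\Sigma$ from a closed surface $S$ with $\chi(S)=-2$. The image $\Gamma$ of $\pi_1S$ contains $x$, $y$, a conjugate of $(x',y')$, and the required conjugating elements.

Suppose that $\Gamma$ is not free. Then $\Hyp^2/\Gamma$ is closed, and comparison of first Betti numbers shows that it and $S$ are both orientable of genus two. Surface groups are Hopfian, so $\pi_1S\to\Gamma$ is an isomorphism and is induced by a homeomorphism. Thus $x$ and $y$ are disjoint simple curves in $\Hyp^2/\Gamma$, and their axes do not cross.
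\end{proof}

Surface groups are residually free \cite{Ba}. Hence for non-commuting $x,y\in\pi$ there is a homomorphism $\psi$ from $\pi$ to a free group such that $\psi(x)$ and $\psi(y)$ do not commute. A homomorphism from a free group of rank two to a free group is injective as soon as its image is non-abelian. So $\psi$ is injective on every free subgroup of rank two that contains $x$ and $y$.

\section{Subgroups of rank two. Proof of the Nesting Theorem}\label{sec:nest}

In this section $\Gamma$ is a free group. An element is \emph{root-free} if it is non-trivial and not a proper power, and \emph{primitive} if it belongs to a basis. A subgroup is \emph{root-closed} if it contains all roots of its elements.

We use three facts of Nielsen about the free group with basis $a,d$ (see \cite{LS}). An automorphism acting trivially on homology is inner. A primitive element is determined up to conjugacy by its homology class. The elements that form a basis together with $a$ are the $a^pd^{\pm1}a^q$.

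A \emph{core graph} is a finite graph without vertices of valence less than two. If $\Gamma=\pi_1R$ for a graph $R$, each non-trivial finitely generated subgroup $K$ is represented up to conjugacy by an immersion $X_K\to R$ of a connected core graph. If $K$ has rank two, then deleting an open edge from $X_K$ leaves one or two components, each with infinite cyclic fundamental group.

\subsection{Roots and conjugates}

We quote two theorems.

\begin{theorem}[Louder--Wilton {\cite[Theorem 2]{LW}}]\label{thm:LW}
Let $X\to R$ be an immersion of connected core graphs, and let $c$ be a root-free immersed loop in $R$. Let $\mathbb S$ be the union of the circle components of the fibre product of $X$ and $c$, assumed non-empty. Then either $\mathbb S$ covers $c$ with degree at most $-\chi(X)$, or some edge of $X$ is traversed at most once by $\mathbb S$.
\end{theorem}

\begin{theorem}[Strengthened Hanna Neumann inequality, see \cite{Mi}]\label{thm:HN}
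If $A$ and $B$ have rank two, the sum of $\max(0,-\chi)$ over the components of $X_A\times_RX_B$ is at most $1$.
\end{theorem}

The case $k=1$ of the next lemma goes back to Baumslag and Steinberg \cite{BS}.

\begin{lemma}\label{lem:dep}
Let $K\le\Gamma$ have rank two. Let $u_1,\dots,u_k$ be root-free in $K$, no two related by $\approx_K$. Suppose that $u_i\approx c^{m_i}$ in $\Gamma$, where $c$ is root-free, $m_i\ge1$ and $\sum m_i\ge2$. Then $k\le2$, and suitable $K$-conjugates of the $u_i$ are part of a basis of $K$.
\end{lemma}

\begin{proof}
The immersed loops $u_i$ in $X_K$ give distinct components of $\mathbb S$, of degrees $m_i$. Since $-\chi(X_K)=1$, they traverse some edge $e$ at most once in total. Each component of $X_K-e$ carries exactly one root-free loop, up to inversion. If no $u_i$ traverses $e$, the conclusion follows. If one does, then $e$ is non-separating, and this loop and the loop carried by $X_K-e$ form a basis up to conjugation.
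\end{proof}

Call $u\in K$ \emph{isolated} if it is root-free in $\Gamma$ and every element of $K$ conjugate to $u$ in $\Gamma$ is conjugate to $u$ in $K$.

\begin{lemma}\label{lem:isol}
Let $K\le\Gamma$ have rank two, and let $u$ be root-free in $K$. Then $u$ is isolated in each of the following cases.
\begin{enumerate}
\item $u$ is not primitive in $K$.
\item There are $a,a'$, root-free in $K$, with $a\approx a'$ in $\Gamma$, such that no two of $a,a',u$ are related by $\approx_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) follows from Lemma~\ref{lem:dep}. In case (2), that lemma allows us to assume that $a,a'$ is a basis of $K$ and $a'=sas^{-1}$. Then $K'=\la a,s\ra$ is free of rank two and is an HNN extension of $K$.

The element $u$ is not conjugate into an edge group, so it fixes exactly one vertex of the Bass--Serre tree. Hence $u$ is root-free in $K'$, and any element of $K'$ conjugating $u$ into $K$ lies in $K$. Also $u$ has exponent sum zero in $s$ and $u\not\approx_{K'}a$, so $u$ is not primitive in $K'$. Now apply (1) to $K'$.
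\end{proof}

\subsection{Intersections of root-closed subgroups}

\begin{proposition}\label{prop:closed}
Let $A,B\le\Gamma$ be root-closed of rank two, and suppose that $J=A\cap B$ is not cyclic. After possibly exchanging $A$ and $B$, either $J=A$, or $J=\la c,dcd^{-1}\ra$ for some basis $c,d$ of $A$.
\end{proposition}

\begin{proof}
Replace $\Gamma$ by $\la A,B\ra$ and take $R$ trivalent. By Theorem~\ref{thm:HN}, $J$ has rank two. So each of $X_A$, $X_B$, $X_J$ has two vertices of valence three, and all other vertices have valence two. The graph $X_J$ is a subgraph of $X_A\times_RX_B$. It maps onto $X_A$ and $X_B$, since their proper subgraphs have only cyclic fundamental groups.

\smallskip
\emph{Step 1: the pushout.}
Let $T$ be the quotient of $X_A\sqcup X_B$ obtained by identifying the two images of each point of $X_J$. The immersions of the three graphs into $R$ factor through $T$, so the three graphs immerse in $T$. In particular $\chi(T)\le-1$.

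For a vertex or edge $t$ of $T$, define a bipartite graph $\Phi_t$, the \emph{fibre} over $t$. Its vertices are the cells of $X_A\sqcup X_B$ over $t$. Its edges are the cells of $X_J$ over $t$, each joining its two images. The fibre is connected and has no multiple edges. We will show that the fibres over edges are trees.

Fix a vertex $v$ of $T$, of valence $n_v$. Each cell of $\Phi_v$ is a vertex of one of the three graphs, and its half-edges map to two or three distinct half-edges at $v$. Call this set the \emph{type} of the cell. Call the cell \emph{thin} if its type is a pair and \emph{thick} if it is a triple. The type of an edge of $\Phi_v$ is contained in the types of its endpoints. For a half-edge $e$ at $v$, the fibre $\Phi_e$ is identified with the subgraph of cells of $\Phi_v$ whose type contains $e$.

The thick cells form a subgraph $C_v$ of $\Phi_v$. Let $k_v$ be its number of components. The union of all the $C_v$ has four vertices and two edges, so it is a forest and $\sum k_v=2$.

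The type is constant on each component of $C_v$ and on each component of its complement. As we explore the connected graph $\Phi_v$, a new half-edge can appear only when we first enter a component of $C_v$, and only one at a time. Hence $n_v\le2+k_v$. Since $\sum(n_v-2)=-2\chi(T)\ge2$, equality holds at every vertex. In particular, if $k_v=2$, the two triples are different.

An \emph{excursion} from a component $C$ of $C_v$ is a path outside $C$ except for its endpoints, which lie in $C$. The first and last edges of an excursion have the same type. Indeed, either the type is constant along it, or it meets the other component of $C_v$, and then both types are the pair common to the two triples.

\smallskip
\emph{Step 2: shortest cycles.}
Suppose that some fibre over an edge contains a cycle. Let $Z\subset\Phi_e$ be a cycle of least length among all such fibres, and view it in $\Phi_v$, where $e$ is a half-edge at $v$. We claim that $Z$ \emph{continues}, meaning that $Z\subset\Phi_{e'}$ for some half-edge $e'\ne e$ at $v$.

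The cycle $Z$ has thin edges, because $C_v$ is a forest. If they all have the same type $\{e,e'\}$, then $Z\subset\Phi_{e'}$. Otherwise $Z$ contains two excursions $\gamma'$ and $\gamma''$ from a component $C$ of $C_v$, whose end edges have different types $\{e,e'\}$ and $\{e,e''\}$. The tree $C$ has at most two edges and lies in $\Phi_e$. Each excursion has length at least two, as $\Phi_v$ is bipartite without multiple edges. Closing up $\gamma'$ inside $C$ gives a cycle in $\Phi_e$ of length at most
\[
|\gamma'|+2\le|\gamma'|+|\gamma''|\le|Z|.
\]
The same holds for $\gamma''$, and by minimality all these inequalities are equalities. Thus $C$ is a path $p\,m\,q$, the excursions are paths $p\,m'q$ and $p\,m''q$, and $Z$ is their union. Say that $p$ and $q$ belong to $X_B$. They are opposite corners of a $4$-cycle in each of $\Phi_e$, $\Phi_{e'}$ and $\Phi_{e''}$.

Let $W\subset X_B\times_RX_B$ be the union of the edges $(\beta,\beta')$ for which $\beta$ and $\beta'$ are opposite corners of a $4$-cycle in a fibre over an edge. It is disjoint from the diagonal. Only one thick component has two edges, so a $4$-cycle can fail to continue only when its corners in $X_B$ reach $p$ and $q$. Hence $W$ is a core graph, and $(p,q)$ has valence three in it. So $W$ has a component with negative Euler characteristic. The diagonal is another such subgraph, in a different component of $X_B\times_RX_B$. This contradicts Theorem~\ref{thm:HN} and proves the claim.

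\smallskip
\emph{Step 3: there are no cycles.}
By Step 2 we can carry $Z$ forever along a path in $T$ without backtracking. By finiteness, some segment of this path returns the cycle to itself, edge by edge. The cycle has at least four edges, and they trace out immersed loops in $X_J$. These loops all lie over one immersed loop $c^n$ in $R$, with $c$ root-free. As $J$ is root-closed, we get four different closed lifts of $c$ to $X_J$. They represent root-free elements of $J$, no two related by $\approx_J$. This contradicts Lemma~\ref{lem:dep}.

\smallskip
\emph{Step 4: conclusion.}
A fibre over an edge is therefore a tree, and has a vertex of valence one. So, after possibly exchanging $A$ and $B$, some edge $e$ of $X_A$ has exactly one preimage $\tilde e$ in $X_J$. Each of $X_A-e$ and $X_J-\tilde e$ has one or two components, with infinite cyclic fundamental groups.

If $e$ and $\tilde e$ both separate, or neither does, then $J=\la c^m,d^n\ra$ for some basis $c,d$ of $A$. If only $\tilde e$ separates, then $J=\la c^m,dc^nd^{-1}\ra$. It cannot happen that only $e$ separates. Since $J$ is root-closed, $m=n=1$.
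\end{proof}

\subsection{Proof of the Nesting Theorem}

Suppose that a subgroup $K$ of rank two is not root-closed. Choose a root-free $c\in\Gamma$ with $K\cap\la c\ra=\la c^m\ra$ and $m\ge2$. By Lemma~\ref{lem:dep}, $K$ has a basis $c^m,d$. Then
\begin{equation}\label{eq:root}
\la K,c\ra=\la c,d\ra=K*_{\la c^m\ra}\la c\ra
\end{equation}
again has rank two. Ascending chains of subgroups of bounded rank in a free group stabilize \cite{Ta}. So finitely many extensions \eqref{eq:root} lead from $F_i$ to a root-closed subgroup $\widehat F_i$ of rank two.

Put $J=\widehat F_1\cap\widehat F_2\supset H$. By Proposition~\ref{prop:closed} we may assume that $J$ equals $\widehat F_1$, or is the vertex group of an HNN splitting of $\widehat F_1$ over a cyclic group. Rigidity gives $F_1\le J\le\widehat F_2$. If $F_1$ lies in an extension \eqref{eq:root} with $H\le K$, rigidity also gives $F_1\le K$. Descending the chain from $\widehat F_2$ to $F_2$, we get $F_1\le F_2$.
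\qed

We will also need a criterion for rigidity.

\begin{lemma}\label{lem:homrigid}
Let $H\le F$ be non-cyclic free groups of finite rank. If $H_1(H)\to H_1(F)$ is onto, then $F$ is rigid over $H$.
\end{lemma}

\begin{proof}
Otherwise $F$ has a non-trivial one-edge splitting over a cyclic group $C$, with $H$ in a vertex group. An HNN splitting gives a surjection $F\to\Z$ that kills $H$. An amalgam $K_1*_CK_2$ with $H\le K_1$ gives a surjection onto $H_1(K_2)/C$ that kills $H$. This quotient is non-zero, because $K_2$ is free and properly contains $C$.
\end{proof}

\section{Handlebodies and Kleinian groups}\label{sec:cusp}

For a pair $(x,y)$ put $H=\la x,y\ra$ and $(x_1,x_2,x_3)=(x,y,(xy)^{-1})$. We use the same notation with primes for a partner.

\begin{proposition}\label{prop:cusp}
Let $(x',y')$ be a partner of $(x,y)$ in a finitely generated free group $\Gamma$. Assume that no two of $x_1,x_2,x_3$ are related by $\approx$. After conjugating the partner, there are a subgroup $F$ of rank two containing $H$ and $H'$, and a discrete faithful action of $F$ on $\Hyp^3$, with the following properties.
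\begin{enumerate}
\item[(a)] The $x_i$ and $x_i'$ are orientation preserving parabolics. The components of the domain of discontinuity are round discs, and the closures of two of them share at most one point. There are two such discs $D$, $D'$, in different orbits, on which $H$, $H'$ act as thrice-punctured sphere groups. The stabilizers of $\partial D$ and $\partial D'$ are $H$ and $H'$.
\item[(b)] If $F$ acts on a tree with cyclic edge stabilizers, and each of $H$ and $H'$ fixes a vertex, then $F$ fixes a vertex.
\item[(c)] One of the following holds.

\emph{Type I.} For all $i$, $x_i'\approx_Fx_i$ and $x_i$ is root-free in $F$.

\emph{Type II.} For one index $j$, $x_j=a^2$ and $x_j'=a'^2$, where $a,a'$ are root-free in $F$ and $a\not\approx_Fa'$. For the other two indices, $x_i'\approx_Fx_i$.
\item[(d)] If $x_i'$ is conjugate to $x_i$ for all $i$, then $F$ can be chosen orientation preserving and of type I, with an automorphism $\iota$ that acts as $-1$ on $H_1(F)$ and satisfies $\iota(x)=x'^{-1}$ and $\iota(y)=y'^{-1}$.
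\end{enumerate}
\end{proposition}

We call $F$ a \emph{cusp group} of $(x,y)$. In type II we say that $F$ \emph{halves} $x_j$; note that then $a\approx a'$ in $\Gamma$. The rest of this section proves the proposition.

\subsection{Gluings}

Let $R$ be a rose with $\pi_1R=\Gamma$. Fix a map $f\colon\Pi\sqcup\Pi'\to R$ from two pairs of pants that realizes the two triples. We take $f$ to be an immersion on the six boundary circles, constant across collars of them, and transverse to the midpoints of the edges.

A \emph{gluing} is a fixed point free involution $\sigma$ of $\partial\Pi\sqcup\partial\Pi'$ with $f\sigma=f$. There are finitely many gluings, and there is at least one because $x_i'\approx x_i$. No two of the $x_i$ are related by $\approx$. So for each $i$, either the $i$-th circles of $\Pi$ and $\Pi'$ are glued to each other, or each is glued to itself by a half rotation.

A gluing gives a closed surface $S$ with a map to $R$. The boundary circles become a system $\mathcal C$ of disjoint simple closed curves in $S$; a circle glued to itself becomes a one-sided curve. The preimage of the midpoints is a union of two-sided simple closed curves, the \emph{leaves}. Let $\Delta$ be the graph dual to the leaves. Up to homotopy, $S\to R$ factors through $\Delta$.

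Cut a component $S_0$ of $S$ along its leaves and cap off with discs. Every resulting closed surface has Euler characteristic at most two, so the corresponding component $\Delta_0$ of $\Delta$ satisfies $\chi(\Delta_0)\ge\chi(S_0)/2\ge-1$. On the other hand, $\pi_1\Delta_0$ has non-cyclic image in $\Gamma$. So equality holds throughout: $S$ is connected, $\Delta$ has rank two, and all the capped surfaces are spheres. Filling in these discs and spheres, we obtain a handlebody $V$ of genus two, possibly non-orientable, with boundary $S$ and spine $\Delta$. The group $F=\pi_1V$ injects into $\Gamma$. It contains $H$ and a conjugate of $H'$, which we rename $H'$.

Let $\wt S$ be the boundary of the universal cover of $V$. The leaves lift homeomorphically to $\wt S$, one over each edge of the tree $\wt\Delta$. The curves of $\mathcal C$ are immersed in $R$, so each of their lifts \emph{follows} a line of $\wt\Delta$: it meets every leaf over that line once, and meets no other leaf.

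Choose a gluing with the largest number of leaves. In the situation of (d), choose it only among the gluings of $\partial\Pi$ to $\partial\Pi'$. For those, $S$ and $V$ are orientable.

\begin{lemma}\label{lem:malnormal}
No two distinct lifts of curves of $\mathcal C$ follow the same line. Equivalently, the curves of $\mathcal C$ generate pairwise non-conjugate maximal cyclic subgroups of $F$.
\end{lemma}

\begin{proof}
Suppose that $k\ge2$ lifts follow a line $L$. The regions between leaves are planar, so these lifts cut $\wt S$ into $k$ strips. Each strip meets each leaf over $L$ in one arc, and is bounded by sides of two different lifts. Cut along the $k$ lifts and glue together the two sides of each strip, matching points over the same point of $L$. Do the same for all translates of $L$. This is $F$-equivariant and $F$ acts freely on $\wt\Delta$, so it defines a new gluing.

In the situation of (d), the $k$ lifts run in the same direction along $L$ and all have $\Pi$ on the same side. Each strip is then bounded by a side of $\Pi$ and a side of $\Pi'$, so the new gluing is again of the allowed kind.

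Consider a leaf over an edge of $L$. The surgery along $L$ cuts it at $k$ points and closes up each of the $k$ arcs. The lifts that follow another translate $gL$ all meet a leaf over an edge outside $L$, so they lie in a single strip. Hence their intersections with our leaf lie in just one of the $k$ arcs. Performing the surgeries one after another, we see that each splits a circle into $k$ circles. The new gluing has more leaves, a contradiction.
\end{proof}

If both $j$-th circles are glued to themselves, the two one-sided curves give elements $a,a'$ as in type II. By Lemma~\ref{lem:isol}(2), the other curves of $\mathcal C$ are then isolated, so this happens for at most one index $j$. This proves (c).

\subsection{The hyperbolic structure}

We use the following case of Thurston's hyperbolization theorem for pared manifolds \cite{Mo,CM}.

\begin{theorem}[Thurston]\label{thm:Th}
Let $V$ be an orientable handlebody of genus at least two. Let $\mathcal C\subset\partial V$ be a system of disjoint simple closed curves that generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1V$. Then $\pi_1V$ acts as a geometrically finite Kleinian group, with domain of discontinuity $\Omega$, so that the curves of $\mathcal C$ are parabolic and $(\Hyp^3\cup\Omega)/\pi_1V$ is homeomorphic to $V-\mathcal C$.
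\end{theorem}

If our handlebody $V$ is orientable, the theorem applies by Lemma~\ref{lem:malnormal}. Otherwise apply it to the orientation double cover. The conformal boundary of that cover consists of thrice-punctured spheres and has no moduli. By Marden's isomorphism theorem \cite{Ma}, the deck transformation is homotopic to an isometry, so the action extends to $F$. In both cases the components of $\Omega$ correspond equivariantly to the lifts of $\Pi$ and $\Pi'$ to $\wt S$.

The group $H$ is generated by two parabolics with parabolic product, so it is a thrice-punctured sphere group. Its limit set is a circle, and the component it stabilizes is a round disc $D$. The same holds for $H'$ and a disc $D'$ in a different orbit.

Suppose that two components of $\Omega$ are complementary discs. Then they are $D$ and $D'$, so $F=H=H'$ and we are in type I. The automorphism $x\mapsto x'$, $y\mapsto y'$ of $H$ then acts as $\pm1$ on homology. By Nielsen's theorem, $(x',y')$ is conjugate to $(x,y)$ or $(x^{-1},y^{-1})$, which is excluded. So no two components are complementary, and (a) follows.

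\subsection{Actions on trees}

Let $F$ act as in (b). To each lift of $\Pi$ or $\Pi'$ in $\wt S$ assign the unique vertex fixed by its stabilizer. If this assignment is constant, $F$ fixes that vertex. Otherwise choose an edge $\epsilon$ separating two assigned vertices, and colour each lift by the side of $\epsilon$ on which its vertex lies.

Consider a lift of a curve of $\mathcal C$ that has different colours on its two sides. A non-trivial element of its stabilizer fixes $\epsilon$. The stabilizer of $\epsilon$ is cyclic, so by Lemma~\ref{lem:malnormal} there is only one such lift. It therefore separates $\wt S$. This is impossible, since a leaf meets it exactly once. This proves (b).

\subsection{The hyperelliptic involution}

In the situation of (d), $S$ is orientable of genus two and $\mathcal C$ consists of three non-separating curves. The hyperelliptic involution of $S$ extends over $V$ and acts as $-1$ on homology. Up to isotopy it preserves every non-separating simple closed curve and reverses its direction \cite{HS}. Since it preserves the orientation of $S$, it exchanges $\Pi$ and $\Pi'$.

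So it induces an automorphism $\iota$ of $F$ with $\iota(H)=H'$ and with $\iota(x_i)$ conjugate in $H'$ to $x_i'^{-1}$. By Nielsen's theorem, we can compose $\iota$ with an inner automorphism to get $\iota(x)=x'^{-1}$ and $\iota(y)=y'^{-1}$. This completes the proof of Proposition~\ref{prop:cusp}.
\qed

\section{The two terms at a crossing. Proof of the Counting Theorem}\label{sec:count}

In Subsections~\ref{sub:other} and~\ref{sub:both}, $x$ and $y$ are non-commuting elements of a free group $\Gamma$, and
\[
z=xy,\qquad w=xy^{-1}.
\]
Call $(x,y)$ \emph{degenerate} if $z$ is a proper power, or $z\approx x$, or $z\approx y$. A \emph{cusp group} now means any $F\le\Gamma$ with the properties (a)--(c) of Proposition~\ref{prop:cusp}, in which $x\not\approx_Fy$ and, in type II, $a\approx a'$ in $\Gamma$. We do not assume here that $x\not\approx y$ in $\Gamma$. The symbol $\equiv$ denotes equality in homology.

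\subsection{What a cusp group says about the other term}\label{sub:other}

In a cusp group of $(x,y)$ the element $w$ is loxodromic: it is a figure eight curve in the thrice-punctured sphere $D/H$. By (a), $D$ is the only component of $\Omega$ whose boundary contains both fixed points of $w$.

\begin{lemma}\label{lem:I}
A cusp group $F$ of type I is rigid over $H$ and over $H'$. Moreover, $w$ is root-free and not primitive in $F$.
\end{lemma}

\begin{proof}
Suppose that $H$ fixes a vertex of a tree. Then each of $x'$, $y'$, $x'y'$ fixes a vertex, so $H'$ does too \cite[I.6.5]{Se}. The same holds with $H$ and $H'$ exchanged. Rigidity now follows from (b).

A root of $w$ in $F$ preserves $D$, so it lies in $H$, where $w$ is root-free. Put $w'=x'y'^{-1}$. The identity $\tr w=\tr x\tr y-\tr z$ shows that $w$ and $w'$ have equal traces in every representation $F\to SL_2(\C)$. By a theorem of Horowitz \cite{Ho}, an element with the same traces as a primitive element is conjugate to it or to its inverse. So if $w$ were primitive, then $w\approx_Fw'$, and $w$ would also preserve a translate of $D'$. This is impossible.
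\end{proof}

\begin{lemma}\label{lem:II}
Let $F$ be a cusp group that halves $x=a^2$. Then $a,y$ is a basis of $H_1(F)$ and $a'\equiv\pm(a+y)$. The group $F$ is rigid over $\la a,y\ra$, and $y$ and $w$ are isolated.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dep}, $a,a'$ is a basis of $H_1(F)$. From $x'=(x'y')y'^{-1}$ we get $2a'\equiv\pm(2a+y)\pm y$. Since $a'\not\equiv\pm a$, this gives $a'\equiv\pm(a+y)$. So $a,y$ is a basis of $H_1(F)$, and Lemma~\ref{lem:homrigid} gives rigidity. The classes of $y$ and of $w\equiv2a-y$ are indivisible and differ from $\pm a$ and $\pm a'$. Hence Lemma~\ref{lem:isol}(2) applies to both.
\end{proof}

\begin{lemma}\label{lem:deg}
If $(x,y)$ is degenerate or has a cusp group, then $(x,y^{-1})$ is not degenerate.
\end{lemma}

\begin{proof}
It suffices to find a subgroup $K\supset H$ of rank two in which $w$ is isolated, $w\not\approx_Kx$ and $w\not\approx_Ky$.

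If $z=c^m$ with $m\ge2$, take $K=\la x,c\ra$. Then $w$ is conjugate to $x^2c^{-m}$, which is root-free and not primitive, while $x$ and $y=x^{-1}c^m$ are primitive. Apply Lemma~\ref{lem:isol}(1). If $z\approx x$ or $z\approx y$, take $K=H$ and apply Lemma~\ref{lem:isol}(2).

Finally, suppose that $(x,y)$ is not degenerate and has a cusp group $F$. Then $F$ does not halve $x_3$. Take $K=F$. The loxodromic $w$ is not related by $\approx_F$ to the parabolics $x$ and $y$. It is isolated by Lemmas~\ref{lem:I} and~\ref{lem:isol}(1) in type I, and by Lemma~\ref{lem:II} in type II, after exchanging $x$ and $y$ if necessary.
\end{proof}

The next lemma is where convexity enters.

\begin{lemma}\label{lem:plane}
Let $F$ be a cusp group of $(x,y)$, and let $F''$ be a cusp group of $(x,y^{-1})$ of type I. Then $F''\not\le F$.
\end{lemma}

\begin{proof}
Suppose that $F''\le F$. Let $(x'',y''^{-1})$ be the partner of $(x,y^{-1})$ in $F''$. Conjugate it in $F''$ so that $x''y''^{-1}=w^{\pm1}$. By (a) for $F''$, the group $H''=\la x'',y''\ra$ is different from $H$.

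Now use the action of $F$ on $\Hyp^3$. As $F$ is free, the action lifts to $SL_2(\C)\rtimes\Z/2$. The trace of an orientation preserving element is unchanged by inversion, and conjugation either preserves it or replaces it by its complex conjugate. The traces of $x$, $y$, $w$ are real. So $x''$, $y''$, $x''y''^{-1}$ have these same traces, and $(x'',y'')$ is conjugate to $(x,y)$ in $SL_2(\C)$.

Thus $H''$ is a thrice-punctured sphere group, and its limit set is a circle. This circle lies in the limit set of $F$, so it avoids the open disc $D$. It also passes through the two fixed points of $w$, which lie on $\partial D$. Therefore it equals $\partial D$, and $H''\le H$. The two groups have quotients of equal area, so $H''=H$, a contradiction.
\end{proof}

\subsection{Both pairs cannot have cusp groups}\label{sub:both}

\begin{proposition}\label{prop:both}
It is impossible that each of $(x,y)$ and $(x,y^{-1})$ is degenerate or has a cusp group.
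\end{proposition}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:deg}, neither pair is degenerate. So they have cusp groups $F$ and $F''$, each of which can halve only $x$ or $y^{\pm1}$. Using the symmetries $x\leftrightarrow y$ and $y\leftrightarrow y^{-1}$, we are left with three cases.

\smallskip
\emph{Case 1: both groups have type I.} Both are rigid over $H$, so one contains the other by the Nesting Theorem. This contradicts Lemma~\ref{lem:plane}.

\smallskip
\emph{Case 2: $F$ halves $x=a^2$ and $F''$ has type II.} By Lemma~\ref{lem:II}, $y$ is not a square, so $F''$ also halves $x$. Both groups are rigid over $\la a,y\ra$, so we may assume that $F''\le F$. Let $a''$ be the element of $F''$ that corresponds to $a'$. In $H_1(F)$, the elements $a$, $a'$, $a''$ have classes $a$, $\pm(a+y)$, $\pm(a-y)$. Hence they are root-free in $F$, and no two are related by $\approx_F$. All three are related by $\approx$ in $\Gamma$, contrary to Lemma~\ref{lem:dep}.

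\smallskip
\emph{Case 3: $F$ halves $x=a^2$ and $F''$ has type I.} The element $x$ is root-free in $F''$ and is a proper power in $\Gamma$. By Lemma~\ref{lem:dep}, $F''$ has a basis $x,d$. Put
\[
K=\la a,d\ra=F''*_{\la x\ra}\la a\ra .
\]
Since $F''$ is rigid over $H$, the group $K$ is rigid over $\la a,y\ra$. So is $F$, and hence one of $K$ and $F$ contains the other. Lemma~\ref{lem:plane} excludes $K\le F$. Thus $F\le K$.

Consider the Bass--Serre tree of this splitting of $K$, and let $v$ be the vertex with stabilizer $F''$. The tree is bipartite, and the vertices outside the orbit of $v$ have valence two. As $\la x\ra$ is malnormal in $F''$, a segment fixed by a non-trivial element has length at most two.

In $F''$, the element $z$ is loxodromic and $y$ is a root-free element with $y\not\approx_{F''}x$. So neither is conjugate in $F''$ into $\la x\ra$, and each fixes only $v$. Let $(x',y')$ be the partner of $(x,y)$ in $F$, and put $z'=x'y'$. Then $y'$ fixes a single vertex $v_0$ and $z'$ fixes a single vertex $v_1$, both in the orbit of $v$.

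If $v_0=v_1$, then $H'$ fixes a vertex, so $F$ fixes $v$ by (b). This is false, since $a\in F$. So $v_0\ne v_1$. Then $x'=z'y'^{-1}$ is a translation whose axis contains the segment $[v_0,v_1]$; it moves from $v_0$ towards $v_1$ by twice the length of the segment. Its square root $a'$ therefore sends $v_0$ to $v_1$. It follows that
\[
c=a'y'=a'^{-1}z'
\]
exchanges $v_0$ and $v_1$. Since $c^2\ne1$ fixes $[v_0,v_1]$, this segment has length two, and $c$ fixes its midpoint. Conjugating $x',y',a'$ by an element of $K$, we may assume that $v_0=v$ and $c=a^j$ with $j$ odd. Then
\[
y'\in F'',\qquad a'=a^jy'^{-1},\qquad z'=a^jy'^{-1}a^j .
\]

The element $a'$ has translation length two, so it is root-free in $K$ and $a'\not\approx_Ka$. By Lemma~\ref{lem:dep}, a conjugate of $a'$ forms a basis of $K$ with $a$. So the cyclically reduced form of $a'$ contains $d^{\pm1}$ exactly once. Write $y'$ as a reduced word in $a^2$ and $d$. Since $j$ is odd, no letter $d^{\pm1}$ disappears when $a^jy'^{-1}$ is cyclically reduced. Therefore $y'=x^pd^{\pm1}x^q$ for some $p$ and $q$.

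Consequently $x^jy'^{-1}$ is primitive in $F''$. It is conjugate in $K$ to $z'$, hence to $z^{\pm1}$. As $z$ fixes only $v$, the conjugating element lies in $F''$. So $z$ is primitive in $F''$. This contradicts Lemma~\ref{lem:I} for the pair $(x,y^{-1})$.
\end{proof}

\subsection{Proof of part (1) of the Factorization Theorem}

Suppose that $x\not\approx y$ and that both $(x,y)$ and $(x,y^{-1})$ have partners. Each partner lives in a finitely generated free subgroup; in the case of $\pi$ this is Lemma~\ref{lem:free}. By Proposition~\ref{prop:cusp}, each of the two pairs is degenerate or has a cusp group.

In a free group this contradicts Proposition~\ref{prop:both}. In the case of $\pi$, apply a homomorphism $\psi$ to a free group such that $\psi(H)$ is non-abelian. It preserves degeneracy. It is injective on the cusp groups, so it carries them to cusp groups. Again we contradict Proposition~\ref{prop:both}.
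\qed

\subsection{Proof of the Counting Theorem}

The upper bound follows from \eqref{eq:cross}. For the lower bound, represent a crossing $P$ by a pair $(x,y)$. After replacing $y$ by $y^{-1}$ if necessary, this pair has no partner.

Suppose that a term at a crossing $Q$ equals the class of $xy$. Represent $Q$ by a pair $(x',y')$ for which this term is $x'y'$. As $(x',y')$ is not a partner, it is conjugate to $(x,y)$ or to $(x^{-1},y^{-1})$. So $Q=P$ and the term is the one we started with. Hence the class of $xy$ appears exactly once in the sum \eqref{eq:cross}, and has coefficient $\pm mn$ in the bracket.

We obtain $N$ different classes with coefficient $\pm mn$. Since $i(\wt x,\wt y)=mnN$, the theorem follows.
\qed

\section{Equal terms. Proof of the Cancellation Theorem}\label{sec:cancel}

\subsection{Proof of part (2) of the Factorization Theorem}

Suppose that there are three pairwise non-conjugate solutions, generating subgroups $H_1$, $H_2$, $H_3$. No non-trivial element is conjugate to its inverse, so any two of them are partners.

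By the theorem of Lyndon and Sch\"utzenberger \cite{LSch}, three proper powers with trivial product in a free group commute. The same holds in $\pi$, by residual freeness. So one of the entries of the triple $(x,y,(xy)^{-1})$ is root-free. Call it $t$, and conjugate the three solutions so that all of them have $t$ as this entry.

Proposition~\ref{prop:cusp}(d), with Lemma~\ref{lem:free} in the case of $\pi$, gives for each $i<j$ a cusp group $F_{ij}$ of type I that contains $H_i$ and a conjugate $gH_jg^{-1}$. Conjugating inside $F_{ij}$, we may assume that $gtg^{-1}=t$. Then $g\in\la t\ra\le H_j$, so $F_{ij}$ contains $H_j$ itself.

In the case of $\pi$, apply a homomorphism to a free group that is injective on $H_1$. It is injective on $F_{12}$ and $F_{13}$, hence on $H_2$, hence on $F_{23}$. So we may work in a free group. By Lemma~\ref{lem:I} and the Nesting Theorem, any two of the three groups $F_{ij}$ are nested. Relabel so that $F_{23}$ is the largest, and use its action on $\Hyp^3$, with the fixed point of $t$ at $\infty$.

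The three entries of the first solution are conjugate in $F_{12}$ to those of the second, so they are parabolic. Thus all three $H_i$ are thrice-punctured sphere groups containing the translation $t$. Their limit sets are parallel lines $L_1$, $L_2$, $L_3$. By (a), the limit set of $F_{23}$ lies in the closed strip between $L_2$ and $L_3$. If $L_1=L_j$ with $j\ne1$, then $H_1\le H_j$, and $H_1=H_j$ by comparing areas. This contradicts (a) for $F_{1j}$. So $L_1$ lies strictly between $L_2$ and $L_3$.

The automorphism $\iota$ of $F_{12}$ from (d) inverts the elements of a basis, up to an inner automorphism. So it preserves traces and is induced by a M\"obius transformation. This transformation preserves the limit set of $F_{12}$ and sends $L_1$ to $L_2$. The limit set of $F_{12}$ lies on one side of $L_2$, so it also lies on one side of $L_1$. It contains $L_2$, so it cannot contain $L_3$. Hence $F_{13}\not\le F_{12}$. By symmetry $F_{12}\not\le F_{13}$, a contradiction.
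\qed

\subsection{Proof of the Cancellation Theorem}

The intersection points with term $z$ correspond to conjugacy classes of pairs, as in Subsection~\ref{sub:cross}. So part (1) follows from part (2) of the Factorization Theorem.

Let $F\le\pi$ be free of rank two. The surface $\Hyp^2/F$ is a one-holed torus or a pair of pants. In both cases it has an isometric involution acting as $-1$ on homology, and so inducing the outer class of $\iota$. For the torus this is the elliptic involution, which preserves orientation. For the pair of pants it is the reflection. Reversing both directions at a crossing does not change its sign. Therefore, if $x,y\in F$ have crossing axes, the pairs
\begin{equation}\label{eq:mirror}
(x,y)\qquad\text{and}\qquad\big(\iota(x)^{-1},\iota(y)^{-1}\big)
\end{equation}
have the same sign for the torus, and opposite signs for the pair of pants.

Suppose that the coefficient of $z$ is zero, and let $(x,y)$ represent $P$. Then $z$ arises from a second point, of opposite sign. By Lemma~\ref{lem:free} and Proposition~\ref{prop:cusp}(d), the two points are represented by the pairs \eqref{eq:mirror} for some $F$, and $\iota$ sends each of $x$, $y$, $xy$ to an $F$-conjugate of its inverse. Since the signs are opposite, $\Hyp^2/F$ is a pair of pants, and it is the required covering.

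Conversely, suppose that such a covering $\Hyp^2/F$ exists. Then the second pair in \eqref{eq:mirror} represents an intersection point of the same two directed geodesics, with term $z$ and the opposite sign. By part (1) there is no third point, so the coefficient is zero.
\qed

\section{Examples: the bounds are sharp}\label{sec:ex}

The upper bound in the Counting Theorem is attained whenever one of the curves is simple \cite{Ch10}. The following family attains the lower bound. Its first member, $k=1$ and $l=2$, appears in \cite[Section 5]{CK}.

\begin{ex}
Let $\Sigma$ be a pair of pants with boundary curves $a$, $b$, $ab$, and put $x_k=a^kb^{-1}$ for $k\ge1$. Cutting along the seam from $b$ to $ab$ leaves an annulus with core $a$, and each $x_k$ crosses this seam once. So every term of the Goldman bracket $[x_k,x_l]$ has the form $a^pb^{-1}a^qb^{-1}$.

The reflection inverts $a$ and $b$. It therefore sends the classes of $x_k$, $x_l$ and all these terms to their inverses. As it reverses orientation, it pairs off the intersection points with equal terms and opposite signs. Hence $[x_k,x_l]=0$.

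The bracket $[\wt x_k,\wt x_l]$ is thus obtained from $[x_k,x_l^{-1}]$ alone, and has at most $i(\wt x_k,\wt x_l)$ terms. By the Counting Theorem,
\[
\big\|[\wt x_k,\wt x_l]\big\|=i(\wt x_k,\wt x_l)\qquad\text{for }k\ne l.
\]

These intersection numbers are unbounded. In the universal cover of the annulus, the arc of the geodesic $x_k$ lifts to chords with both ends on the same boundary line, spanning between $k-1$ and $k+1$ periods. If $l\ge k+2$, one such chord is crossed by at least $k-1$ lifts of the arc of $x_l$.
\end{ex}

\end{document}
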